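\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Functional Central Limit Theorems for Interacting Spatial Birth-Death Processes Without Mixing Assumptions}
\author{Claude}
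\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove functional limit theorems for statistics of reversible birth-death processes in $\R^d$ with finite range interactions. The Gibbs state need not be mixing, so the results hold at all activities, including phase transitions. The time increments of a statistic always converge to a Gaussian process, the sum of a Brownian motion and a superposition of Ornstein-Uhlenbeck processes. The statistic itself satisfies a functional central limit theorem if and only if it satisfies a central limit theorem at a single time. For attractive interactions we prove both at almost every activity. We also bound the growth of the limit process by static fluctuations at the diffusive scale. The statistics covered include subgraph counts, component counts and persistent Betti numbers.
\end{abstract}

\noindent\emph{MSC:} Primary 60G55, 60F17; secondary 60K35, 60D05, 82C22.\\
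\emph{Keywords:} spatial birth-death process, Gibbs point process, functional central limit theorem, Ornstein-Uhlenbeck process, phase transition, Betti numbers.

\section{Introduction}

In a spatial birth-death process, points appear and disappear at rates that depend on the surrounding configuration. Preston \cite{Preston} studied these processes as the natural dynamics of Gibbs point processes, and they are a standard way of simulating models such as hard spheres and the area-interaction process. When the interaction is strong, the equilibrium may be non-unique and have long range correlations.

Onaran, Bobrowski and Adler \cite{OBA} considered the case of no interaction, where the equilibrium is Poisson. They showed that local geometric statistics, viewed as functions of time, converge in the thermodynamic regime to sums of independent Ornstein-Uhlenbeck (OU) processes with integer rates. Any extension to strong interactions meets an immediate obstacle: at a critical point one does not expect a central limit theorem (CLT) even at a single time.

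In this paper we show that this is the only obstacle. We allow any ergodic Gibbs state of a finite range interaction, subject to Ruelle's moment bound, and a class of statistics that contains non-local ones such as Betti numbers. Our first theorem states that the \emph{time increments} of the statistic satisfy a functional CLT with the classical normalization, with no assumption on the decay of correlations. The second describes all limits of the statistic itself, and shows that a CLT at a single time implies the functional CLT. The third proves the full functional CLT for attractive interactions of any strength at almost every activity. The fourth limits how fast the variance of the increments can grow, and gives a dynamic analogue of the Mermin-Wagner theorem.

Our main tool is time reversal. By the decomposition of Lyons and Zheng \cite{LZ}, an increment is half the difference of a forward and a backward martingale. We integrate each martingale by parts against the Poisson noise that drives the process in its own direction of time, in the manner of the Malliavin-Stein method \cite{PSTU}. This never requires resampling the initial configuration, so the ergodic theorem can take the place of mixing. Together, the two identities give Stein's equation for the increment.

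Earlier functional CLTs for interacting birth-death processes assume weak interaction \cite{Qi} or independent input \cite{Penrose}. At a single time, CLTs for geometric statistics of Gibbs processes are known when an associated percolation model is subcritical or correlations decay quickly \cite{SY,BYY,HOS}. For persistent Betti numbers see \cite{YSA,HST} in the Poisson case and \cite{Tada} in the Gibbs case. To our knowledge, no functional CLT was known for a general Gibbs state, and for Betti numbers our third theorem is new even at a single time.

Three other lines of work are close to ours in spirit. Jensen and K\"unsch \cite{JK} found that conditionally centered sums, such as pseudo-likelihood scores, obey a CLT regardless of phase transitions (see also \cite{CJ}). Our first theorem is a dynamic counterpart of that fact. Newman's CLT \cite{Newman} treats sums of associated variables with finite susceptibility, and we use his idea of dominating a covariance by one between increasing functions. Finally, the proof of the fourth theorem combines the Bogoliubov argument of \cite{MW} with a localization of the kind used for frustration-free Hamiltonians \cite{Knabe,GM}. It is related to the lower bound of two on the dynamical exponent of the Ising model \cite{MSW}.

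Section \ref{sec:main} contains the precise statements, examples, and the limitations of our results. Section \ref{sec:prelim} collects preliminaries, and Sections \ref{sec:p1}--\ref{sec:p4} prove the four theorems in turn.

\section{Main Results}\label{sec:main}

A configuration is a locally finite set $\eta\subset\R^d$. We write $\eta(A)=|\eta\cap A|$, $\theta_x\eta=\eta-x$ and $D_xG(\eta)=G(\eta\cup\{x\})-G(\eta)$. The closed ball of radius $r$ about $x$ is $B(x,r)$, and $Q_\ell=[-\ell/2,\ell/2]^d$. All cubes are parallel to the axes. We study the Markov process with generator
\[
LG(\eta)=\int_{\R^d} b(x,\eta)D_xG(\eta)\,dx-\sum_{y\in\eta}m(y,\eta\setminus\{y\})\,D_yG(\eta\setminus\{y\}).
\]

\begin{assume}[Rates]\label{a:rates}
The measurable rates $b$ and $m$ satisfy $0\le b\le c_0$ and $0<m\le c_0$. They are translation invariant, and their values at $(x,\eta)$ depend only on $\eta\cap B(x,R)$. The ratio $\lambda=b/m$ is a Papangelou intensity, that is,
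$\lambda(x,\eta)\lambda(y,\eta\cup\{x\})=\lambda(y,\eta)\lambda(x,\eta\cup\{y\})$.
\end{assume}

\begin{assume}[Equilibrium]\label{a:eq}
The probability measure $\mu$ is invariant and ergodic under translations. It is a Gibbs measure for $\lambda$: if $\eta\sim\mu$ then
\begin{equation}\label{GNZ}
\E\sum_{x\in\eta}h(x,\eta\setminus\{x\})=\E\int h(x,\eta)\lambda(x,\eta)\,dx
\end{equation}
for all measurable $h\geq0$. For some $\zeta<\infty$ and every $k$, its $k$th factorial moment measure is at most $\zeta^k$ times Lebesgue measure.
\end{assume}

The last condition is Ruelle's bound. It follows by iterating \eqref{GNZ} when $\lambda$ is bounded, and it holds for the tempered Gibbs measures of superstable pair potentials of finite range \cite{Ruelle70}. We denote by $\eta(\cdot)$ the stationary process with $\eta(0)\sim\mu$, constructed in Section \ref{sec:constr}, and by $P_t$ its semigroup.

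Next, let $H$ be a measurable real function of finite subsets of $\R^d$.

\begin{assume}[Invariance and local bound]\label{a:bound}
$H$ is translation invariant, and $|D_xH(S)|\le C(1+|S\cap B(x,R)|)^p$ for some constants $C,p\geq 1$, all finite $S$ and all $x$.
\end{assume}

\begin{assume}[Weak stabilization, cf.\ \cite{PY}]\label{a:stab}
There is a random variable $D_\infty H$ such that $D_0H(\eta\cap A_j)\to D_\infty H$ in $\mu$-probability, for every sequence of cubes with $\dist(0,A_j^c)\to\infty$.
\end{assume}

Let $W_n=Q_{n^{1/d}}$ and $H_n(\eta)=H(\eta\cap W_n)$. For arbitrary constants $a_n$, set
\[
Y_n(t)=\frac{H_n(\eta(t))-a_n}{\sqrt n},\qquad X_n(t)=Y_n(t)-Y_n(0).
\]
To describe the limits, let $\rho$ be a finite measure on $[0,\infty)$ and put
\begin{equation}\label{vdef}
v(t)=2\int\frac{1-e^{-ut}}{u}\,\rho(du),\qquad V=\frac12\sup_{t}v(t)=\int\frac{\rho(du)}u\in[0,\infty],
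\end{equation}
where the first integrand equals $t$ at $u=0$. Let $\cX_\rho$ be the centered Gaussian process with covariance
\[
\Sigma(s,t)=\tfrac12\big(v(s)+v(t)-v(|t-s|)\big).
\]
An atom of $\rho$ at zero contributes a Brownian motion to $\cX_\rho$, and the mass at $u>0$ contributes the increments of an OU process of rate $u$. When $V<\infty$, let $\cU_\rho$ be the centered stationary Gaussian process with covariance $\int e^{-u|t-s|}u^{-1}\rho(du)$. Weak convergence of processes, denoted by $\Rightarrow$, is in the Skorokhod space on $[0,\infty)$. Assumptions \ref{a:rates}--\ref{a:stab} are in force in all four theorems.

\begin{theorem}\label{t:incr}
There is a finite measure $\rho$ on $[0,\infty)$, of total mass $\E[b(0,\eta)(D_\infty H)^2]$, such that $X_n\Rightarrow\cX_\rho$ and $\E X_n(t)^2\to v(t)$ for every $t$. The limit has almost surely continuous paths.
\end{theorem}

\begin{theorem}\label{t:full}
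Let $\rho$ be as in Theorem \ref{t:incr}.
\begin{enumerate}
\item[(i)] If $Y_n(0)$ converges in distribution, then $V<\infty$ and $Y_n\Rightarrow\cU_\rho+Z$, where $Z$ is a random variable that is constant in time and independent of $\cU_\rho$. The process $Y_n$ converges to a Gaussian process if and only if $Y_n(0)$ converges to a normal law.
\item[(ii)] If $s_n/\sqrt n\to\infty$ and $(H_n(\eta(0))-a_n)/s_n$ converges in distribution, then it converges jointly with $X_n$, and its limit is independent of $\cX_\rho$.
\item[(iii)] We always have $\liminf n^{-1}\var H_n\geq V$. If $n^{-1}\var H_n\to V<\infty$ and $a_n=\E H_n$, then $Y_n\Rightarrow\cU_\rho$. This variance condition holds whenever $P_t$ has a spectral gap in $L^2(\mu)$.
\end{enumerate}
\end{theorem}

If $b$ is constant and $m\equiv1$, the spectrum of $-L$ is $\{0,1,2,\ldots\}$. Then $\rho$ is carried by the positive integers, and (iii) gives limits of the form found in \cite{OBA}.

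For the next result, call $\mu$ \emph{extremal} if it is an extreme point of the set of all solutions of \eqref{GNZ}. Define the susceptibility by $\chi=\sum_{j\in\Z^d}\cov(\eta(Q_1),\eta(Q_1+j))$. Under the hypotheses below, the terms of this series are non-negative.

\begin{theorem}\label{t:attr}
Suppose that $m\equiv1$ and $b=z\lambda_1$, where $z>0$ and $\lambda_1(x,\eta)$ is non-decreasing in $\eta$. Suppose also that $\mu$ is extremal.
\begin{enumerate}
\item[(i)] If $\chi<\infty$ then, for every $H$, we have $n^{-1}\var H_n\to V<\infty$, and $Y_n\Rightarrow\cU_\rho$ with $a_n=\E H_n$.
\item[(ii)] If $\chi=\infty$ then $V=\infty$ for $H(S)=|S|$.
\item[(iii)] Given $\lambda_1$, for Lebesgue-almost every $z$, every such $\mu$ has $\chi<\infty$.
\end{enumerate}
\end{theorem}

Our last theorem controls the growth of $v$ when $V=\infty$.

\begin{theorem}\label{t:diff}
Suppose that $m\equiv1$.
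\begin{enumerate}
\item[(i)] If $D_xH(S)$ depends only on $S\cap B(x,R)$, then for $t>16R^2$,
\[
v'(t)\le C(d,R,c_0)\,t^{-1-d/2}\,\var H(\eta\cap Q_{\sqrt t}).
\]
\item[(ii)] If $d\le2$ then $\rho(\{0\})=0$ for every $H$, so $\cX_\rho$ has no Brownian part.
\end{enumerate}
\end{theorem}

We end the section with examples.

\begin{example}[Interactions]
Any translation invariant Papangelou intensity of finite range gives rates satisfying Assumption \ref{a:rates}, through the Metropolis choice $b=\min(1,\lambda)$, $m=\min(1,1/\lambda)$. This includes truncated Lennard-Jones potentials at all temperatures. If $\lambda$ is bounded, as for hard spheres at any activity, we may also take $b=\lambda$ and $m\equiv1$.

Theorem \ref{t:attr} applies, for every $\gamma>0$, to the area-interaction process
\[
\lambda_1(x,\eta)=\exp\Big(-\gamma\vol\Big[B(x,R/2)\setminus\bigcup_{y\in\eta}B(y,R/2)\Big]\Big),
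\]
which has a phase transition when $d\ge2$ and $\gamma$ is large \cite{Ruelle71}. The limit of its finite volume measures with empty boundary condition is stationary and extremal.
\end{example}

\begin{example}[Geometric graphs and complexes]
Numbers of copies of a connected graph in a geometric graph, numbers of components isomorphic to it, and numbers of critical points of the distance function below a given level all have local, polynomially bounded add-one costs. They therefore satisfy Assumptions \ref{a:bound} and \ref{a:stab}.

So do the persistent Betti numbers $\beta_k^{r,s}$ of the \v Cech or Vietoris-Rips filtration $(K_r)$, for all $k$ and $r\le s$ (cf.\ \cite{HST}). To see this, write
\[
\beta_k^{r,s}=\dim Z_k(K_r)+\dim Z_{k+1}(K_s)-\dim\{c\in C_{k+1}(K_s):\partial c\in C_k(K_r)\}.
\]
The add-one cost at $x$ of each term is the dimension of the projection of the corresponding space, built on $S\cup\{x\}$, onto the simplices containing $x$. This is non-decreasing in $S$ and is bounded by the number of those simplices. Both assumptions follow, whatever $\mu$ is.
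\end{example}

\begin{remark}
The proofs of Theorems \ref{t:incr}, \ref{t:full} and \ref{t:diff} apply equally to rates that are only $\Z^d$-periodic, with averages over translations replaced by lattice sums. This covers the Ising lattice gas, in which each unit cell holds at most one point. At the planar critical point, $\var\eta(Q_\ell)$ has order $\ell^{15/4}$ and the normalized number of points has a non-Gaussian limit \cite{CGN}. Its time increments are nevertheless Gaussian on the scale $\sqrt n$, independent of that limit, and subdiffusive, with $v(t)=O(t^{7/8})$. Subdiffusion of the critical magnetization has been observed in simulations \cite{ZPBB}.
\end{remark}

\begin{remark}
We do not decide when the single time CLT holds for a general interaction. We have no example satisfying our assumptions in which $\rho(\{0\})>0$ or $Z$ is non-degenerate, although we expect both to occur when a continuous symmetry is broken. Unlike \cite{OBA}, we treat only spatially homogeneous models.
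\end{remark}

\section{Preliminaries}\label{sec:prelim}

We fix a time horizon $T$. Constants $C$ may change from line to line and do not depend on $n$.

\subsection{The Graphical Construction}\label{sec:constr}

The construction is of a standard type (cf.\ \cite{Penrose}), but we need its details. Let $\Pi$ be a unit rate Poisson process on $\R^d\times(0,T]\times[0,c_0]$, independent of $\eta(0)$. A \emph{particle} is a point of $\eta(0)$ or the spatial coordinate of a point of $\Pi$. Each particle carries an independent \emph{clock}, which is a unit rate Poisson process on $(0,T]\times[0,c_0]$. There are two rules.
\begin{itemize}
\item At a point $(x,s,u)$ of $\Pi$, add $x$ if $u< b(x,\eta(s-))$.
\item At a point $(s,u)$ of the clock of $y\in\eta(s-)$, remove $y$ if $u< m(y,\eta(s-)\setminus\{y\})$.
\end{itemize}
For bounded $\Lambda$, let $\eta^\Lambda(\cdot)$ be obtained by applying the rules inside $\Lambda$ only. This process makes finitely many jumps.

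An \emph{event} is a point of $\Pi$ or of a clock, located at the corresponding particle. A \emph{chain} is a sequence of events with increasing or decreasing times, whose consecutive locations are within distance $R$. A \emph{cell} is a cube $I=Q_1+j$ with $j\in\Z^d$. Let $r_I$ be the least $r\geq R$ such that all chains starting within distance $R$ of $I$ stay within distance $r$ of $I$. Set
\[
K_I=1+r_I+\#\{\text{particles within distance $r_I$ of $I$}\}.
\]

\begin{lemma}\label{l:constr}
\begin{enumerate}
\item[(i)] $K_I$ has moments of all orders.
\item[(ii)] As $\Lambda\uparrow\R^d$, the path $\eta^\Lambda(\cdot)\cap I$ eventually does not depend on $\Lambda$. The limit $\eta(\cdot)$ is a stationary reversible Markov process.
\item[(iii)] Let $\eta^{x,s}(\cdot)$ be obtained by inserting $x\in I$ at time $s$ with a fresh clock, or by removing it if it is present, and then continuing with the same events. At all times up to $T$, it differs from $\eta(\cdot)$ in at most $K_I$ points, all within distance $r_I$ of $I$.
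\end{enumerate}
\end{lemma}

\begin{proof}
If $r_I>(j+1)R$, erasing loops produces a chain of $j$ events at distinct locations that starts within distance $R$ of $I$. By Ruelle's bound and independence, the joint space-time intensity of $j$ events at distinct locations is at most $(c_0+c_0\zeta+c_0^2T)^j$. Since the times are ordered, the expected number of such chains is at most $C^j/j!$. The number of particles in a ball of radius $r\ge1$ has $k$th moment $O(r^{dk})$, so (i) follows from the Cauchy-Schwarz inequality.

The path in $I$ is determined by $\eta(0)$ and the finitely many events on decreasing chains starting in $I$, which gives the convergence in (ii). Applying \eqref{GNZ} to $h\,m\one_\Lambda$ shows that the jump rates of $\eta^\Lambda$ are in detailed balance with $\mu$. Hence $\eta^\Lambda$ is stationary and reversible, and so is the limit. The limit is Markov because the noise after any given time is independent of the past.

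For (iii), consider the first time at which the two processes disagree at a particle $y\ne x$. It is the time of an event at $y$, and just before it they disagree at some point within distance $R$ of $y$. Tracing back gives an increasing chain that starts within distance $R$ of $x$ and ends at $y$. This holds for each $\Lambda$, and so in the limit.
\end{proof}

The input $(\eta(0),\Pi,\text{clocks})$ is ergodic under spatial translations. Indeed, independent marking preserves ergodicity, and so does taking the product with a mixing system \cite[Chapter 12]{DVJ}.

\subsection{Forward and Backward Martingales}

Let $\cA$ be the class of measurable $G$ that depend only on $\eta\cap A$ for some bounded $A$, and satisfy $|G|\le e^{C(1+\eta(A))}$. By Ruelle's bound they have moments of all orders. The class contains $H_n$ and is preserved by $L$. Write
\[
\nabla_xG(\eta)=G(\eta\,\triangle\,\{x\})-G(\eta),\qquad
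\kappa(\eta,dx)=b(x,\eta)\,dx+\sum_{y\in\eta}m(y,\eta\setminus\{y\})\delta_y(dx),
\]
so that $LG=\int\nabla_xG\,\kappa(\eta,dx)$. For $G\in\cA$ and $G'\in L^2(\mu)$, \eqref{GNZ} gives
\begin{equation}\label{form}
-\E[G'\,LG]=\cE(G,G'):=\E\int b(x,\eta)\,D_xG\,D_xG'\,dx .
\end{equation}
We abbreviate $\cE(G)=\cE(G,G)$. The compensated sum of jumps
\[
M^G(t)=G(\eta(t))-G(\eta(0))-\int_0^tLG(\eta(s))\,ds
\]
is a martingale. Its predictable bracket is $\int_0^t\int(\nabla_xG)^2\kappa(\eta(s),dx)\,ds$, which has mean $2t\cE(G)$. In particular, the self-adjoint generator of $P_t$ agrees with $L$ on $\cA$.

The reversed path $\widehat\eta(t)=\eta((T-t)-)$ has the same law as $\eta(\cdot)$. We put a hat on any quantity computed from $\widehat\eta$. The drift terms cancel in the following identity of \cite{LZ}:
\begin{equation}\label{LZ}
G(\eta(t))-G(\eta(0))=\tfrac12M^G(t)-\tfrac12\big[\widehat M^G(T)-\widehat M^G((T-t)-)\big].
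\end{equation}
The triangle inequality and Doob's inequality now give
\begin{equation}\label{maxineq}
\E|G(\eta(t))-G(\eta(0))|^2\le2t\,\cE(G),\qquad
\E\sup_{t\le T}|G(\eta(t))-G(\eta(0))|^2\le CT\,\cE(G).
\end{equation}

\subsection{Approximation by Local Averages}

A \emph{local average} is a sequence $F_n(\eta)=\int_{W_n}f(\theta_y\eta)\,dy$, where $f$ is bounded and depends only on $\eta\cap Q_\ell$ for some $\ell$. For such a sequence, $|\nabla_xF_n|\le C$, and $\nabla_xF_n=0$ if $\dist(x,W_n)>\ell\sqrt d$. By stationarity, $n^{-1}\cE(F_n)$ has a limit $e_f$. The next lemma is a version of the block approximation in \cite{Trinh}.

\begin{lemma}\label{l:approx}
We have $n^{-1}\cE(H_n)\to e:=\E[b(0,\eta)(D_\infty H)^2]$. For each $\varepsilon>0$ there is a local average with $\limsup n^{-1}\cE(H_n-F_n)\le\varepsilon$.
\end{lemma}

\begin{proof}
By Assumptions \ref{a:bound} and \ref{a:stab} and dominated convergence, there is a bounded function $\epsilon(r)$, tending to zero as $r\to\infty$, such that for every cube $A$ and $x\in A$,
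\begin{equation}\label{stabL2}
\E\big|D_xH(\eta\cap A)-(D_\infty H)(\theta_x\eta)\big|^2\le\epsilon(\dist(x,A^c)).
\end{equation}
Taking $A=W_n$ proves the first claim.

Let $H^J$ be $H$ truncated at $\pm J$, and take $f(\eta)=\ell^{-d}H^J(\eta\cap Q_\ell)$. If $x+Q_\ell\subset W_n$, then $D_xF_n$ is the average of $D_xH^J(\eta\cap(y+Q_\ell))$ over $y\in x+Q_\ell$. By \eqref{stabL2} and dominated convergence, this is arbitrarily close to $(D_\infty H)(\theta_x\eta)$ in $L^2$ if first $\ell$ and then $J$ are taken large. The other $x$ with $D_x(H_n-F_n)\ne0$ lie in a set of volume $o(n)$, on which the second moment is bounded. Using \eqref{stabL2} once more for $W_n$ completes the proof.
\end{proof}

Since no Poincar\'e inequality is available, Lemma \ref{l:approx} does not control $\var(H_n-F_n)$. By \eqref{maxineq}, however, it controls the time increments of $H_n-F_n$, and this will be enough.

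\section{Proof of Theorem \ref{t:incr}}\label{sec:p1}

There are four steps: an integration by parts formula, the limiting covariance, the finite dimensional distributions, and tightness. The lemmas of this section also hold with a local average in place of $H_n$. For $t_1,\ldots,t_k\in[0,T]$ and $w\in\R^k$ we write $S_n(w)=\sum_jw_jX_n(t_j)$.

\subsection{Integration by Parts}

\begin{lemma}\label{l:ibp}
Let $0\le s_1\le s_2\le T$ and $N_n=n^{-1/2}(M^{H_n}(s_2)-M^{H_n}(s_1))$. Then $\E[N_nS_n(w)]$ converges, and
\begin{equation}\label{ibp}
\E\big[N_n\,\omega\,e^{iS_n(w)}\big]=i\,\E[N_nS_n(w)]\;\E\big[\omega\,e^{iS_n(w)}\big]+o(1),
\end{equation}
uniformly over $w$ in compact sets and over all complex functions $\omega$ of $\eta(0)$ with $|\omega|\le1$.
\end{lemma}

\begin{proof}
Both $N_n$ and $S_n(w)$ are bounded in $L^2$. Replacing $H_n$ by the $F_n$ of Lemma \ref{l:approx} changes them by $O(\sqrt\varepsilon)$ in $L^2$ for large $n$. Each expectation in \eqref{ibp} then changes by $O(\sqrt\varepsilon)$, uniformly. It therefore suffices to prove the lemma for a local average $F_n$.

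Let $\Phi$ be a bounded function of the path, and let $\Phi^{x,s}$ be its value on $\eta^{x,s}$. We claim that
\begin{equation}\label{mecke}
\E[N_n\Phi]=\frac1{\sqrt n}\,\E\int_{s_1}^{s_2}\!\!\int\nabla_xF_n(\eta(s))\,(\Phi^{x,s}-\Phi)\,\kappa(\eta(s),dx)\,ds .
\end{equation}
The term with $\Phi$ comes from the compensator in $N_n$. To the sum over births, apply Mecke's formula \cite[Theorem 4.1]{LP} for $\Pi$ marked by its clocks. An extra point $(x,s,u)$ leaves $\eta(s-)$ unchanged, and inserts $x$ exactly when $u<b(x,\eta(s-))$. To the sum over deaths, apply Mecke's formula for the clocks, conditionally on $\eta(0)$ and $\Pi$. An extra point $(s,u)$ in the clock of $x\in\eta(s-)$ removes $x$ exactly when $u<m(x,\eta(s-)\setminus\{x\})$. Together these give the term with $\Phi^{x,s}$, proving \eqref{mecke}.

Set
\[
\delta_n(x,s)=\sum_jw_j\big[F_n(\eta^{x,s}(t_j))-F_n(\eta(t_j))\big],
\]
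and let $\bar\delta_n$ be its average over the fresh clock. By Lemma \ref{l:constr}, for $x$ in a cell $I$ we have $|\delta_n(x,s)|\le CK_I$ and $\kappa(\eta(s),I)\le CK_I$. Take $\Phi=\omega e^{iS_n(w)}$. The perturbation does not change $\eta(0)$, so
\[
\Phi^{x,s}-\Phi=\Phi\,\big(e^{i\delta_n/\sqrt n}-1\big)=i\,\Phi\,\delta_n/\sqrt n+O(K_I^2/n).
\]
Only $O(n)$ cells contribute to \eqref{mecke}, and $\E K_I^3<\infty$. Hence
\[
\E[N_n\Phi]=i\,\E[\Phi\,\Gamma_n]+O(n^{-1/2}),\qquad
\Gamma_n:=\frac1n\int_{s_1}^{s_2}\!\!\int\nabla_xF_n(\eta(s))\,\bar\delta_n(x,s)\,\kappa(\eta(s),dx)\,ds .
\]
Taking $\Phi=S_n(w)$ in \eqref{mecke} gives $\E[N_nS_n(w)]=\E\Gamma_n$. It remains to show that $\Gamma_n$ converges to a constant in $L^1$. Uniformity in $w$ is then automatic, since $\Gamma_n$ is linear in $w$.

Define $\nabla_xF_\infty$ and $\bar\delta_\infty$ by integrating the corresponding differences of $f\circ\theta_y$ over $\R^d$ instead of $W_n$. They obey the same bounds as before. Thus
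\[
\Xi(A)=\int_{s_1}^{s_2}\!\!\int_A\nabla_xF_\infty(\eta(s))\,\bar\delta_\infty(x,s)\,\kappa(\eta(s),dx)\,ds
\]
is a signed random measure with $\E|\Xi|(Q_1)<\infty$, and it is a translation covariant function of the ergodic input. By the ergodic theorem, $n^{-1}\Xi(W_n)$ converges to a constant in $L^1$.

The integrands of $\Xi$ and $n\Gamma_n$ agree on $I$ when $\dist(I,W_n^c)>K_I+\ell\sqrt d$. Summing over the $O(n)$ relevant cells,
\[
\E\big|\Gamma_n-n^{-1}\Xi(W_n)\big|\le\frac Cn\sum_I\E\big[K_I^2\,\one\{K_I+\ell\sqrt d\geq\dist(I,W_n^c)\}\big].
\]
All but $o(n)$ of these cells are at distance at least $n^{1/(2d)}$ from $W_n^c$, so the right hand side tends to zero.
\end{proof}

\subsection{The Limiting Covariance Function}

Let $\nu_n$ be the spectral measure of $n^{-1/2}(H_n-\E H_n)$ for the operator $-L$, and put $\rho_n(du)=u\,\nu_n(du)$. By \eqref{form}, $\rho_n$ has mass $n^{-1}\cE(H_n)$. Moreover,
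\[
v_n(t):=\E X_n(t)^2=2\int\frac{1-e^{-ut}}u\,\rho_n(du).
\]

\begin{lemma}\label{l:cov}
The measures $\rho_n$ converge vaguely on $[0,\infty)$ to a measure $\rho$ of mass $e$, and $v_n(t)\to v(t)$ for every $t$.
\end{lemma}

\begin{proof}
Apply \eqref{LZ} with $T=t$. Since $X_n(t)=-\widehat X_n(t)$ almost surely, we obtain $v_n(t)=n^{-1/2}\E[M^{H_n}(t)X_n(t)]$. This converges by Lemma \ref{l:ibp}. The function $u\mapsto(1-e^{-ut})/u$ is continuous and vanishes at infinity, so every vague limit point $\rho$ represents the limit $v$ as in \eqref{vdef}. Since $v'/2$ is the Laplace transform of $\rho$, the limit point is unique. Its mass is $\lim_{t\downarrow0}v(t)/(2t)$.

To compute the mass, consider first a local average. Locality gives $|D_xLF_n|\le C(1+\eta(B(x,C)))$, so $\E(LF_n)^2=-\cE(F_n,LF_n)\le Cn$. The bounds $y-y^2/2\le1-e^{-y}\le y$ then show that its limiting variance $v_f$ satisfies
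\[
2te_f-Ct^2\le v_f(t)\le2te_f.
\]
For $F_n$ as in Lemma \ref{l:approx}, we have $|\sqrt e-\sqrt{e_f}|\le\sqrt\varepsilon$, and by \eqref{maxineq},
\begin{equation}\label{vclose}
\big|\sqrt{v(t)}-\sqrt{v_f(t)}\big|\le\sqrt{2\varepsilon t}\qquad\text{for all }t.
\end{equation}
Letting $t\to0$ and then $\varepsilon\to0$ shows that the mass is $e$.
\end{proof}

\subsection{Finite Dimensional Distributions}

We keep track of the initial value as well, since this will give Theorem \ref{t:full}. Put $\Theta=\alpha Y_n(0)+S_n(w)$ and $\psi_n(\alpha,w)=\E e^{i\Theta}$.

\begin{lemma}\label{l:master}
Uniformly for $(\alpha,w)$ in compact sets,
\begin{equation}\label{master}
\psi_n(\alpha,w)=\psi_n(\alpha,0)\exp\Big(\frac\alpha2\sum_jw_jv(t_j)-\frac12\sum_{j,l}w_jw_l\Sigma(t_j,t_l)\Big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. By \eqref{LZ}, almost surely $X_n(t_j)=\frac12(N_n-\widehat N_n)$, where
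\[
N_n=n^{-1/2}M^{H_n}(t_j),\qquad \widehat N_n=n^{-1/2}\big(\widehat M^{H_n}(T)-\widehat M^{H_n}(T-t_j)\big).
\]
Apply Lemma \ref{l:ibp} with $\omega=e^{i\alpha Y_n(0)}$. Since $\E[N_nY_n(0)]=0$, it gives
\[
\E[N_ne^{i\Theta}]=i\,\E[N_n\Theta]\,\psi_n+o(1).
\]
Next, $Y_n(t)=\widehat Y_n(0)+\widehat X_n(T-t)$ almost surely for each $t$. Thus $\Theta$ is also $\alpha\widehat Y_n(0)$ plus a linear combination of values of $\widehat X_n$, with bounded coefficients. The path $\widehat\eta$ has the law of $\eta(\cdot)$, so the same argument gives
\[
\E[\widehat N_ne^{i\Theta}]=i\,\E[\widehat N_n\Theta]\,\psi_n+o(1).
\]
Subtracting, we arrive at Stein's equation
\[
\partial_{w_j}\psi_n=i\,\E[X_n(t_j)e^{i\Theta}]=-\E[X_n(t_j)\Theta]\,\psi_n+o(1).
\]
By stationarity, $\E[X_n(t)Y_n(0)]=-v_n(t)/2$, whatever $a_n$ is. Also $\E[X_n(s)X_n(t)]\to\Sigma(s,t)$ by Lemma \ref{l:cov}. Integrating along the segment from $0$ to $w$ yields \eqref{master}.
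\end{proof}

\subsection{Tightness}

\begin{lemma}\label{l:tight}
For every $c>0$,
\[
\lim_{h\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{s,t\le T,\,|s-t|\le h}|X_n(t)-X_n(s)|>c\Big)=0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:approx} and the maximal inequality in \eqref{maxineq}, it suffices to consider a local average. The martingale $n^{-1/2}M^{F_n}$ has jumps of size $O(n^{-1/2})$. By the ergodic theorem and stationarity in time, its bracket at time $t$ converges to $2te_f$ in $L^1$. It therefore converges weakly to a multiple of Brownian motion \cite[Theorem 7.1.4]{EK}. The backward martingale has the same law, so the claim follows from \eqref{LZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:incr}]
Combine Lemma \ref{l:cov}, Lemma \ref{l:master} with $\alpha=0$, and Lemma \ref{l:tight}. The last of these also gives continuity of the limit.
\end{proof}

\section{Proof of Theorem \ref{t:full}}\label{sec:p2}

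(i) Let $\psi$ be the characteristic function of the limit of $Y_n(0)$. Taking $k=1$, $t_1=t$ and $w_1=\alpha/2$ in \eqref{master} gives
\[
|\psi(\alpha)|\,e^{\alpha^2v(t)/8}\le1\qquad\text{for all $\alpha$ and $t$}.
\]
Since $\psi(\alpha)\neq0$ for small $\alpha$, the function $v$ is bounded. That is, $V<\infty$.

The process $\cU_\rho$ has variance $V$ and covariance $V-v(|t-s|)/2$. So \eqref{master}, with $\alpha=\sum_jw_j$, can be written as
\begin{equation}\label{factor}
\lim_{n\to\infty}\E e^{i\sum_jw_jY_n(t_j)}=\phi\Big(\sum_jw_j\Big)\,\E e^{i\sum_jw_j\cU_\rho(t_j)},\qquad\phi(\alpha):=\psi(\alpha)e^{\alpha^2V/2}.
\end{equation}
Take $w_j=\alpha/k$ and $t_j=j$. The left hand side is then a characteristic function in $\alpha$. As $k\to\infty$ the last factor tends to one, because the covariance of $\cU_\rho$ vanishes at infinity. By L\'evy's continuity theorem, $\phi$ is the characteristic function of some $Z$. Now \eqref{factor} and Lemma \ref{l:tight} give $Y_n\Rightarrow\cU_\rho+Z$. If $\psi$ is normal then so is $\phi$, which gives the final claim.

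(ii) Apply \eqref{master} with $\alpha=\alpha_0\sqrt n/s_n\to0$, for fixed $\alpha_0$. The joint characteristic function factorizes in the limit, and Lemma \ref{l:tight} gives joint tightness.

(iii) For every $t$,
\begin{equation}\label{varsplit}
n^{-1}\var H_n=\tfrac12v_n(t)+n^{-1}\cov(H_n,P_tH_n),
\end{equation}
and the last term is non-negative. This proves the lower bound.

Suppose that $n^{-1}\var H_n\to V<\infty$ and $a_n=\E H_n$. Every subsequential limit of $Y_n(0)$ has mean zero and variance at most $V$. The proof of (i) applies along subsequences, so such a limit has the form $\cU_\rho(0)+Z$ with independent terms. Hence $Z=0$, and $Y_n\Rightarrow\cU_\rho$.

Finally, by \eqref{varsplit}, the variance condition follows from
\begin{equation}\label{noleak}
\lim_{t\to\infty}\limsup_{n\to\infty}n^{-1}\cov(H_n,P_tH_n)=0 .
\end{equation}
With a spectral gap $\gamma>0$, the covariance here is at most $\gamma^{-1}e^{-\gamma t}\cE(H_n)$, so \eqref{noleak} holds. \qed

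\section{Proof of Theorem \ref{t:attr}}\label{sec:p3}

Throughout this section $m\equiv1$. Deaths no longer depend on the neighbors, so the construction of Section \ref{sec:constr} works from every initial configuration. Since $b$ is non-decreasing, it preserves inclusion. Thus $P_t$ maps increasing functions in $\cA$ to increasing functions.

\subsection{A Covariance Inequality}

Write $G\prec\widetilde G$ if $|D_xG|\le D_x\widetilde G$ for all $x$ and $\eta$, that is, if $\widetilde G+G$ and $\widetilde G-G$ are both increasing.

\begin{lemma}\label{l:dom}
For $F,G\in\cA$ and $t\geq0$,
\[
\cov(F,P_tG)=\int_t^\infty\cE(F,P_sG)\,ds .
\]
If $F\prec\widetilde F\in\cA$ and $G\prec\widetilde G\in\cA$, then $|\cE(F,P_sG)|\le\cE(\widetilde F,P_s\widetilde G)$. Consequently $|\cov(F,G)|\le\cov(\widetilde F,\widetilde G)$, and increasing functions in $\cA$ are non-negatively correlated.
\end{lemma}

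\begin{proof}
By symmetry and \eqref{form}, the derivative of $\E[F\,P_sG]$ is $-\cE(F,P_sG)$. By Lemma \ref{l:erg} in the appendix, $P_sG\to\E G$ in $L^2$. This gives the identity. The inequalities follow because $P_s(\widetilde G\pm G)$ are increasing, so that $P_sG\prec P_s\widetilde G$.
\end{proof}

\subsection{Finite Susceptibility}

We prove (i) by verifying \eqref{noleak}. Let $h(\eta)=C'(1+\eta(B(0,2R)))^{p+1}$ and $h_y=h\circ\theta_y$, and let $W_n^+$ be the $R$-neighborhood of $W_n$. If $|x-y|\le R$, then $D_xh_y\geq C'(1+\eta(B(x,R)))^p$. For large enough $C'$, Assumption \ref{a:bound} therefore gives $H_n\prec\int_{W_n^+}h_y\,dy$. By Lemma \ref{l:dom},
\[
\cov(H_n,P_tH_n)\le\vol(W_n^+)\int_t^\infty g(s)\,ds,\qquad g(s):=\int_{\R^d}\cE(h,P_sh_y)\,dy\geq0 .
\]
Since $\int_0^\infty g(s)\,ds=\int\cov(h,h_y)\,dy$, it is enough to show that the latter integral is finite.

Recall that \eqref{GNZ} is equivalent to the Dobrushin-Lanford-Ruelle (DLR) equations \cite{NZ}. Let $\bar h$ be the conditional expectation of $h$ given the configuration outside $B(0,2R)$, computed from the DLR kernel. It depends only on $\eta\cap B(0,3R)$. It is also bounded, because under any boundary condition the $k$th factorial moment density is at most $c_0^k$. Hence $\bar h\prec C\,\eta(B(0,3R))$.

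For $|y|>5R$, conditioning twice gives $\cov(h,h_y)=\cov(\bar h,\bar h\circ\theta_y)$. By Lemma \ref{l:dom}, this is at most $C\sum\cov(\eta(I),\eta(I'))$, summed over the cells $I$ meeting $B(0,3R)$ and $I'$ meeting $B(y,3R)$. The integral of this bound over $y$ is at most $C\chi$. For $|y|\le5R$ we have $\cov(h,h_y)\le\var h$. This proves \eqref{noleak}, and Theorem \ref{t:full}(iii) completes the proof of (i).

For (ii), take $H(S)=|S|$. Then $v_n(t)=2n^{-1}\int_0^t\cE(H_n,P_sH_n)\,ds$. Keep only the contributions of pairs of cells contained in $W_n$, all omitted terms being non-negative. Fatou's lemma gives
\[
\tfrac12v(t)\geq\sum_{j\in\Z^d}\int_0^t\cE\big(\eta(Q_1),P_s[\eta(Q_1+j)]\big)\,ds .
\]
By Lemma \ref{l:dom}, the right hand side increases to $\chi$ as $t\to\infty$.

\subsection{Almost Every Activity}

Let $\mathcal Z_\ell(z,\eta)$ be the partition function of $Q_\ell$ with activity $z$ and boundary condition $\eta$. Let $\mathcal Z_\ell^\circ(z)$ be the partition function of the set of points of $Q_\ell$ at distance more than $R$ from its complement, which does not depend on $\eta$. Insert the points of the boundary layer last. Each has weight at most $z\sup\lambda_1$, so
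\begin{equation}\label{partition}
\mathcal Z_\ell^\circ(z)\le\mathcal Z_\ell(z,\eta)\le\mathcal Z^\circ_\ell(z)\,e^{Cz\ell^{d-1}} .
\end{equation}
The functions $p_\ell(u)=\ell^{-d}\log\mathcal Z^\circ_\ell(e^u)$ are convex and lie between $0$ and $Ce^u$. Along a subsequence of the powers of two they converge pointwise to a convex function $p_\infty$, which depends only on $\lambda_1$.

Let $\mu$ be as in the theorem, with $z=e^u$, and put $\varphi_\ell(a)=\ell^{-d}\log\E e^{a\eta(Q_\ell)}$. The DLR equations and \eqref{partition} give $\varphi_\ell(a)\to p_\infty(u+a)-p_\infty(u)$ along the subsequence. By Lemma \ref{l:dom}, products of non-negative functions that are all increasing, or all decreasing, have mean at least the product of the means. Therefore $\varphi_\ell(a)\le\varphi_{2\ell}(a)$ for either sign of $a$. For every power of two $\ell$, we obtain
\[
\varphi_\ell(a)+\varphi_\ell(-a)\le p_\infty(u+a)+p_\infty(u-a)-2p_\infty(u).
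\]
A convex function has a second order Taylor expansion at almost every $u$. At such a $u$, dividing by $a^2$ and letting $a\to0$ gives $\ell^{-d}\var\eta(Q_\ell)\le p_\infty''(u)$. The left hand side tends to $\chi$ as $\ell\to\infty$, which proves (iii). \qed

\section{Proof of Theorem \ref{t:diff}}\label{sec:p4}

Here $m\equiv1$ and $b=\lambda$. For a bounded function $\phi\ge0$ of bounded support, let $L_\phi$ be $L$ with the birth and death rates at $x$ multiplied by $\phi(x)$. As in \eqref{form},
\begin{equation}\label{formphi}
-\E[G'\,L_\phi G]=\E\int\phi(x)\lambda(x,\eta)\,D_xG\,D_xG'\,dx .
\end{equation}
Fix a Lipschitz function $\phi\geq0$, supported in $Q_{1/2}$, with $\int\phi^2=1$. Set $\ell=\sqrt t$ and $\phi_y(x)=\phi((x-y)/\ell)$.

(i) Let $\Lambda$ be a large cube containing $W_n$, and let $P^\Lambda_t$ be the semigroup of $\eta^\Lambda$, whose generator is $L_{\one_\Lambda}$. Put $G=P_t^\Lambda H_n\in\cA$ and $A=\cE(H_n,G)$. The spectral theorem and the inequality $ue^{-ut}\le1/t$ give
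\[
\E(L_{\one_\Lambda}G)^2\le A/t,\qquad\E\int_\Lambda\lambda\,(D_xG)^2\,dx\le A\le\cE(H_n).
\]
By Lemma \ref{l:local} in the appendix, it follows that
\begin{equation}\label{knabe}
\int_{\R^d}\E(L_{\phi_y\one_\Lambda}G)^2\,dy\le C\ell^dA/t .
\end{equation}

Write $\sigma^2=\var H(\eta\cap Q_\ell)$, and suppose that $y+Q_\ell\subset W_n$. Since $\ell>4R$, the functions $H_n$ and $H(\eta\cap(y+Q_\ell))$ have the same add-one costs on the support of $\phi_y$. Also $\E L_{\phi_y}G=0$. So \eqref{formphi} and the Cauchy-Schwarz inequality give
\[
\E\int\phi_y\,\lambda\,D_xH_n\,D_xG\,dx\le\sigma\big(\E(L_{\phi_y}G)^2\big)^{1/2}.
\]
Integrate over all such $y$. The left hand side becomes $\ell^d(\int\phi)(A+o(n))$. The error comes from a boundary layer of $W_n$ of volume $o(n)$, and is uniform in $\Lambda$ by the Cauchy-Schwarz inequality. By \eqref{knabe}, the right hand side becomes at most $C\sigma(n\ell^dA/t)^{1/2}$.

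As $\Lambda\uparrow\R^d$, Lemma \ref{l:constr} and stationarity show that $A=-\E[LH_n\,P_t^\Lambda H_n]$ converges to $n\int e^{-ut}\rho_n(du)$. As $n\to\infty$, this integral converges to $v'(t)/2$ by Lemma \ref{l:cov}. We conclude that
\[
\ell^dv'(t)\le C\sigma\big(\ell^dv'(t)/t\big)^{1/2},
\]
which is the stated bound.

(ii) The proof of (i) applies to a local average for all large $t$, with $\sigma^2=\var\int_{Q_\ell}f\circ\theta_y\,dy$. By the mean ergodic theorem, $\sigma^2=o(\ell^{2d})$. Hence $v_f'(t)=o(t^{d/2-1})$, and for $d\le2$ we get $v_f(t)=o(t)$. For general $H$, \eqref{vclose} now gives $\rho(\{0\})=\lim_{t\to\infty}v(t)/(2t)\le\varepsilon$, for every $\varepsilon>0$. \qed

\appendix
\section{Auxiliary Lemmas}

Both lemmas assume $m\equiv1$. The first rests on the equivalence of reversibility and the Gibbs property \cite{Glotzl}.

\begin{lemma}\label{l:erg}
If $\mu$ is extremal, then $P_tG\to\E G$ in $L^2(\mu)$ for every $G\in L^2(\mu)$.
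\end{lemma}

\begin{proof}
By the spectral theorem, $P_tG$ converges to an invariant function $G_0$. It satisfies $G_0(\eta(t))=G_0(\eta(0))$ almost surely, for each $t$. If $G_0$ is not constant, some set $B=\{G_0>c\}$ has $0<\mu(B)<1$. Conditioned on $\eta(0)\in B$, the process is still stationary and reversible, and has the same rates.

Under this conditioning, the expected sum of $h(x,\eta(s-))$ over births $(x,s)$ in a unit time interval is the right hand side of \eqref{GNZ} for $\mu(\cdot\mid B)$. The expected sum of $h(x,\eta(s))$ over deaths is the left hand side. Time reversal exchanges the two, so $\mu(\cdot\mid B)$ satisfies \eqref{GNZ}. The same holds for $\mu(\cdot\mid B^c)$, contradicting extremality.
\end{proof}

The second lemma uses a Bochner type identity of the kind found in \cite{KL,BCDP}.

\begin{lemma}\label{l:local}
For $G\in\cA$, bounded $\Lambda$, and $\phi_y$ as in Section \ref{sec:p4},
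\[
\ell^{-d}\int_{\R^d}\E(L_{\phi_y\one_\Lambda}G)^2\,dy\le\E(L_{\one_\Lambda}G)^2+\frac C{\ell^2}\,\E\int_\Lambda\lambda(x,\eta)(D_xG)^2\,dx,
\]
where $C$ depends only on $d$, $R$, $c_0$ and $\phi$.
\end{lemma}

\begin{proof}
Write $\lambda_x=\lambda(x,\eta)$ and $\lambda_{xx'}=\lambda(x,\eta)\lambda(x',\eta\cup\{x\})$, which is symmetric in $x,x'$. Let $\psi\geq0$ be bounded with bounded support. Expanding the square and applying \eqref{GNZ} once for each sum over points gives
\begin{align*}
\E(L_\psi G)^2={}&\E\int\psi(x)^2\lambda_x(D_xG)^2\,dx\\
&+\E\iint\psi(x)\psi(x')\Big[\lambda_{xx'}(D_xD_{x'}G)^2+(\lambda_x\lambda_{x'}-\lambda_{xx'})D_xG\,D_{x'}G\Big]dx\,dx'.
\end{align*}
Take $\psi=\phi_y\one_\Lambda$ and integrate over $y$. We have $\ell^{-d}\int\phi_y(x)\phi_y(x')\,dy=1-q(x-x')$, where
\[
0\le q(x)=\tfrac12\int\big(\phi(y+x/\ell)-\phi(y)\big)^2dy\le C|x|^2/\ell^2 .
\]
So the left hand side of the lemma equals
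\[
\E(L_{\one_\Lambda}G)^2-\E\iint_{\Lambda^2}q(x-x')\Big[\lambda_{xx'}(D_xD_{x'}G)^2+(\lambda_x\lambda_{x'}-\lambda_{xx'})D_xG\,D_{x'}G\Big]dx\,dx'.
\]
The first term in the bracket is non-negative and can be dropped. For the second, symmetry and Assumption \ref{a:rates} give
\[
|\lambda_x\lambda_{x'}-\lambda_{xx'}|\le c_0\min(\lambda_x,\lambda_{x'})\,\one\{|x-x'|\le R\},
\]
and the inequality $2|D_xG\,D_{x'}G|\le(D_xG)^2+(D_{x'}G)^2$ completes the proof.
\end{proof}

\end{document}
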